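\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\pa{\partial}
\def\na{\nabla}
\def\ep{\varepsilon}
\def\wl{\omega_{\mathrm L}}
\def\Pe{\Psi_{\mathrm e}}
\def\one{\mathbf 1}
\def\calL{\mathcal L}
\def\calQ{\mathcal Q}
\def\calA{\mathcal A}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp stability of the Lamb--Chaplygin dipole]{Sharp mode stability and Lipschitz orbital stability of the Lamb--Chaplygin dipole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the two stability theorems of Li, Song and Zhou for the Lamb--Chaplygin dipole of the 2D Euler equation. First, we show that there is no unstable eigenmode of finite kinetic energy. The threshold is exact: in $H^{-s}$ with $s>1$, unstable eigenvalues fill a strip. This holds, together with spectral stability in weighted $L^2$ spaces, for the whole family of non-symmetric Chaplygin dipoles with continuous vorticity. Second, for odd perturbations with $\la x\ra^\alpha h_0\in L^2$, $\alpha>\frac12$, we prove that the distance to the orbit and the error in the speed are bounded for all time by a constant times the norm of $h_0$. This raises the known exponent $\frac12$ to the optimal exponent $1$. The perturbation may change sign, be unbounded, and have infinite mass and impulse.
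\end{abstract}

\maketitle

\section{Introduction}

\subsection{2D Euler equation and Chaplygin's dipoles}
We study the equation
\begin{equation}\label{euler}
\pa_t\omega+(K*\omega)\cdot\na\omega=0,\qquad K*\omega=\na^\perp\Delta^{-1}\omega,
\end{equation}
on $\RR^2$, with $\na^\perp=(-\pa_2,\pa_1)$ and $\Delta^{-1}=\frac1{2\pi}\log|\cdot|\,*$. Let $B$ be the unit disk and $c_L$ the first positive zero of the Bessel function $J_1$. The Lamb--Chaplygin dipole
\[
\wl=-\frac{2c_LJ_1(c_Lr)}{J_0(c_L)}\sin\theta\,\one_B
\]
travels with velocity $e_1$. It is the member $\Omega=0$ of the family
\[
\omega_\Omega=\wl+2\Omega\Big(1-\frac{J_0(c_Lr)}{J_0(c_L)}\Big)\one_B,\qquad\Omega\in\RR .
\]
These are Chaplygin's dipoles with continuous vorticity; see \cite{FSW,MvH}. Matching values and normal derivatives at $r=1$ gives
\begin{equation}\label{Psi}
\Psi_\Omega:=\Delta^{-1}\omega_\Omega+x_2-\tfrac\Omega2(r^2-1)=
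\begin{cases}
-c_L^{-2}\omega_\Omega,&r<1,\\
(r-\frac1r)\sin\theta+\Omega\big(\log r-\frac{r^2-1}2\big),&r\ge1 .
\end{cases}
\end{equation}
So for $\Omega\ne0$ the profile $\omega_\Omega$ rotates about $(0,1/\Omega)$ with angular velocity $\Omega$. The velocity in the co-moving frame is the Lipschitz field
\[
b_\Omega=\na^\perp\Psi_\Omega=K*\omega_\Omega-e_1-\Omega x^\perp .
\]

\subsection{Background on the stability problem}
Abe and Choi \cite{AC} proved that $\wl$ is orbitally stable among vorticities of finite mass that satisfy
\begin{itemize}
\item[(O)] $\omega_0$ is odd in $x_2$;
\item[(N)] $\omega_0\ge0$ for $x_2>0$.
\end{itemize}
Abe, Choi and Jeong \cite{ACJ} removed the condition on the mass. Li, Song and Zhou \cite[Theorem 1.4]{LSZ} made the result quantitative in terms of
\[
\mathbf d[h]=\|\Psi_0h\|_{L^1(B^c)}+\|h\|_{L^2}^2 .
\]
Under (O) and (N), and after modulating position and amplitude, they obtain $\mathbf d[h(t)]\lesssim\mathbf d[h_0]$ for the perturbation $h$, with an error $O(\mathbf d[h_0]^{1/2})$ in the speed. Abe, Choi, Jeong and Qin \cite{ACJQ} then removed (N). Their theorem gives no rate. It requires $\int_{B^c}|x||\omega_0|$ to be small, and its smallness threshold depends on $\|\omega_0\|_{L^\infty}$.

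For the linearized problem without (O), \cite[Theorem 1.1]{LSZ} excludes unstable eigenfunctions with $L^2$ vorticity. It also gives spectral stability in
\[
X_\alpha=\{h:\la x\ra^\alpha h\in L^2(\RR^2)\},\qquad\alpha>0 .
\]
Numero and Ventura \cite{NV} classified the Jordan chains and proved at most quadratic growth for data in $L^1\cap L^p$, $p>2$. In contrast, the computations of Protas \cite{P} indicate an unstable mode which is a distribution concentrated near $\pa B$. All these results concern $\Omega=0$.

\subsection{Main results}

\subsubsection{Mode stability up to the energy space}
Linearizing at $\omega_\Omega$ in the co-moving frame gives $\pa_th+\calL_\Omega h=0$, where
\[
\calL_\Omega h=\dv(b_\Omega h)+(K*h)\cdot\na\omega_\Omega .
\]
A solution of $(\calL_\Omega+\lambda)h=0$ evolves as $e^{\lambda t}h$. The coefficients are smooth up to $\pa B$ from both sides, and $b_\Omega$ is continuous. Hence $\calL_\Omega h$ is a well-defined distribution for compactly supported $h\in H^{-s}$ with $s<\frac32$.

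\begin{theorem}[Sharp mode stability]\label{thm1}
For every $\Omega\in\RR$ the following hold.
\begin{itemize}
\item[(i)] Let $v\in L^2_{\rm loc}$ be divergence free, with $\|v\|_{L^2(B(y,1))}\to0$ as $|y|\to\infty$. If $\re\lambda\neq0$ and $h=\operatorname{curl}v$ solves
\begin{equation}\label{eig}
\lambda h+\dv(b_\Omega h)+v\cdot\na\omega_\Omega=0
\end{equation}
in distributions, then $v=0$.
\item[(ii)] For every $\alpha>0$, the spectrum of $\calL_\Omega$ on $X_\alpha$, with its maximal domain, is contained in $i\RR$.
\item[(iii)] If $1<s<\frac32$ and $0<\re\lambda<2(s-1)$, then $(\calL_\Omega+\lambda)h=0$ has a nonzero solution $h\in H^{-s}$ supported in $\overline B$.
\end{itemize}
\end{theorem}

\noindent\textit{Comments on Theorem \ref{thm1}.}

\smallskip\noindent\textit{1. The optimal space.} Part (i) extends \cite[Theorem 1.1]{LSZ} from one dipole to the whole family, and lowers the regularity of the vorticity from $L^2$ to $H^{-1}$. By (iii), no further step in the Sobolev scale is possible. In relation to \cite{P}, unstable distributional modes that are singular on $\pa B$ do exist, but all unstable modes have infinite energy. We do not claim that the modes in (iii) are the ones computed there.

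\smallskip\noindent\textit{2. The method.} In an $H^{-1}$ eigenfunction, only a vortex sheet on a separatrix could fail to be in $L^2$. A growing sheet has infinite energy at the stagnation point that it leaves. Once the sheet is excluded, the equations for the circulation and the impulse replace the index theory used in \cite{LSZ}. The argument does not cover Chaplygin's dipoles with a vorticity jump on $\pa B$.

\subsubsection{Orbital stability with the optimal rate}
By a \emph{solution} of \eqref{euler} we mean a weak solution in $L^\infty_{\rm loc}([0,\infty);L^p\cap L^2)$ for some $p\in(1,2)$. For the data below, odd solutions exist by the usual approximation argument. Uniqueness is not needed.

\begin{theorem}[Lipschitz orbital stability]\label{thm2}
Let $h_0\ne0$ be odd in $x_2$, and define $\ep$ and $T$ in one of the following ways.
\begin{itemize}
\item[(i)] $h_0\in X_\alpha$ with $\alpha>\frac12$, \ $\ep=\|h_0\|_{X_\alpha}$, and $T=\infty$.
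\item[(ii)] $h_0\in X_\alpha$ with $0<\alpha\le\frac12$, and $2\le T<\infty$ is arbitrary. Here $\ep=T^{\frac12-\alpha}\|h_0\|_{X_\alpha}$ if $\alpha<\frac12$, and $\ep=(\log T)^{\frac12}\|h_0\|_{X_\alpha}$ if $\alpha=\frac12$.
\item[(iii)] $m=\|h_0\|_{L^1\cap L^2}<\infty$, \ $\ep=m\log^{\frac12}(e+1/m)$, and $T=\infty$.
\end{itemize}
There are $\ep_0,C>0$, depending at most on $\alpha$, with the following property. If $\ep\le\ep_0$, then for every odd solution $\omega$ with $\omega(0)=\wl+h_0$ there is a $C^1$ function $\beta$ such that $|\beta(0)|\le C\ep$ and
\begin{equation}\label{main}
\|\omega(t,\cdot+\beta(t)e_1)-\wl\|_{L^2}+|\beta'(t)-1|\le C\ep\qquad\text{for }0\le t<T .
\end{equation}
\end{theorem}

\noindent\textit{Comments on Theorem \ref{thm2}.}

\smallskip\noindent\textit{1. The rate.} Let $h_0=\ep f$, where $f\in C_c^\infty$ is fixed and is not supported in $\overline B$. Then $\mathbf d[h_0]\approx\ep$. So, when (O) and (N) hold, \cite{LSZ} bounds the left side of \eqref{main} by $C\ep^{1/2}$, while (i) gives $C\ep$. The traveling waves $(1+\ep)\wl$ show that the exponent $1$ is optimal for both terms.

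Write $h(t)=\omega(t,\cdot+\beta e_1)-\wl$. Conservation of $\|\omega\|_{L^1}$ and \eqref{main} give $\|h(t)\|_{L^1}\le\|h_0\|_{L^1}+C\ep$. For the admissible solutions of \cite{LSZ}, conservation of $\|x_2\omega\|_{L^1}$ likewise gives $\|x_2h(t)\|_{L^1}\le\|x_2h_0\|_{L^1}+C\ep$.

\smallskip\noindent\textit{2. The hypotheses.} In (i) there is no sign condition and no $L^\infty$ bound, and neither $h_0$ nor $x_2h_0$ need be integrable. Part (iii) covers all data treated in \cite{ACJQ}. It removes their moment and $L^\infty$ assumptions for the $L^1\cap L^2$ distance, and its rate is optimal up to the logarithm.

\smallskip\noindent\textit{3. Ingredients of the proof.} The square root in \cite{LSZ} and the need for (N) both come from the linear term $\int_{B^c}\Psi_0\omega$ in the energy--Casimir functional. We subtract this term, except in a thin layer around the separatrix, and estimate its variation in time. An exterior particle passes the dipole only once, and its value of $\Psi_0$ changes by about the size of the perturbation. This gains the missing factor of $\ep$. Since $L^2$ vorticity does not have bounded velocity, following the particles requires a barrier argument (Lemma \ref{shadow}).

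Integrating interaction terms over the life of each particle is an idea of Abe, Jeong and Yao \cite{AJY}, also used in \cite{ACJQ}. Localized conservation laws are familiar from soliton theory \cite{MMT}. Higher Casimirs were used to control neutral directions in \cite{WS}.

\smallskip\noindent\textit{4. What is not proved.} Condition (O) is kept. We do not know whether stability holds for all time when $\alpha\le\frac12$, or whether the logarithm in (iii) is needed. Some nonnegative data of infinite mass allowed in \cite{ACJ,LSZ} fall under neither (i) nor (iii).

\subsection{Structure of the paper}
Section \ref{sec2} proves Theorem \ref{thm1} from a Bessel function computation and a uniqueness lemma for the transport operator in $H^{-1}$. Section \ref{sec3} proves Theorem \ref{thm2}. There we establish coercivity in the disk, set up a bootstrap, describe the particle trajectories, and estimate a localized Lyapunov functional.

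\subsection{Notations}
We write $B_R=B(0,R)$ and $\la x\ra=(1+|x|^2)^{1/2}$. The $L^q(\RR^2)$ norm is $\|\cdot\|_q$ and the $L^2$ product is $(\cdot,\cdot)$. Odd always means odd in $x_2$, and functions on $B$ are extended by zero. HLS refers to the Hardy--Littlewood--Sobolev inequality. We denote by $\phi_t$ the flow of $b_\Omega$ and by $L$ the Lipschitz constant of $b_\Omega$. This flow preserves area, $\Psi_\Omega$ and $B$.

\section{On the spectral stability of Chaplygin's dipoles}\label{sec2}
In this section $b=b_\Omega$ and $\Psi=\Psi_\Omega$.

\subsection{The quadratic form in the disk}
For $f\in L^2(B)$ put
\[
\tilde Lf=f+c_L^2\one_B\Delta^{-1}f,\qquad\calQ[f]=(\tilde Lf,f).
\]
This form does not depend on $\Omega$. The computation below follows \cite{LSZ,NV}, and part (b) is contained in \cite[Lemma 3.1]{LSZ}.

\begin{lemma}\label{bessel}
\emph{(a)} If $\int f=0$ and $\int xf=0$, then $\calQ[f]\ge0$. Equality implies that $\tilde Lf$ is constant on $B$.

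\emph{(b)} On odd functions, $\calQ$ has at most one negative direction, and $\ker\tilde L$ is spanned by $\pa_1\wl$.
\end{lemma}

\begin{proof}
Both subspaces consist of functions of mean zero. On each, the compression of $-\Delta^{-1}$ is compact and positive, and it preserves the angular frequency $m$. An eigenfunction with eigenvalue $\kappa^{-2}$ satisfies $f+\kappa^2\Delta^{-1}f=a$ in $B$, where $a$ is affine in (a) and zero in (b). So its radial part is $J_m(\kappa r)$, and $\calQ[f]=(1-c_L^2/\kappa^2)\|f\|_2^2$.

If $m\ge2$, or in case (b), then $a=0$. Matching $\Delta^{-1}f$ in $C^1$ with a multiple of $r^{-m}$ gives
\[
\kappa J_m'(\kappa)+mJ_m(\kappa)=\kappa J_{m-1}(\kappa)=0 .
\]
In case (a) with $m=0,1$, the constraint reads $0=\int_0^1r^{m+1}J_m(\kappa r)\,dr=J_{m+1}(\kappa)/\kappa$.

Now $J_0$ has exactly one zero in $(0,c_L]$, which is less than $c_L$, and $J_n$ has none for $n\ge2$. Thus in (a) we have $\kappa\ge c_L$, with equality only for $m=0,2$, where $a$ is constant. In (b), $\kappa<c_L$ can occur only once, with $m=1$. The value $\kappa=c_L$ occurs only for $J_2(c_Lr)\sin2\theta$, which is a multiple of $\pa_1\wl$.
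\end{proof}

\subsection{The transport operator in $H^{-1}$}
The field $b$ has finitely many zeros. Indeed, by \eqref{Psi}, $\pa_\theta\Psi$ vanishes only on $\pa B$ and on the $x_2$-axis. On $\pa B$ we have $b=2\sin\theta\,e_\theta$. The function $\Psi(0,\cdot)$ is piecewise analytic and nonconstant on each piece, with nonzero derivative near infinity. We also see from \eqref{Psi} that $\liminf_{|x|\to\infty}|b|>0$, and that $b$ is bounded on each set $\{|\Psi|\le M\}$.

\begin{lemma}[No growing sheets]\label{sheet}
Suppose $\sup_y\|g\|_{H^{-1}(B(y,1))}<\infty$ and $\lambda g+\dv(bg)=0$, with $\re\lambda\ne0$. Then $g=0$.
\end{lemma}

\begin{proof}
Changing the signs of $b$ and $\lambda$ if necessary, we assume $\re\lambda>0$.

\smallskip\noindent\textbf{Step 1. Invariance.} Let $\chi\in C_c^\infty$ and $\xi=\chi\circ\phi_t$. Both $\xi$ and $b\cdot\na\xi=(b\cdot\na\chi)\circ\phi_t$ are Lipschitz with compact support. By Friedrichs' commutator lemma applied to $\na\xi$, the mollifications $\xi_n$ of $\xi$ satisfy $b\cdot\na\xi_n\to b\cdot\na\xi$ in $H^1$. Hence $\frac d{dt}\la g,\xi\ra=\la g,b\cdot\na\xi\ra=\lambda\la g,\xi\ra$, that is,
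\begin{equation}\label{inv}
\la g,\chi\circ\phi_t\ra=e^{\lambda t}\la g,\chi\ra .
\end{equation}
By density this holds for all compactly supported $\chi\in H^1$.

\smallskip\noindent\textbf{Step 2. Regular levels.} Let $\Sigma\supset\pa B$ be the union of the finitely many critical level sets of $\Psi$, and let $\chi\in C_c^\infty(\RR^2\setminus\Sigma)$. Along the orbits through $\operatorname{supp}\chi$, the field $b$ is smooth and $|b|$ is bounded above and below. The matrix $D\phi_t$ maps $b$ to $b\circ\phi_t$ and has determinant one. In the frames $(b,b^\perp/|b|^2)$ it is therefore a shear. Shears add under composition, so $|D\phi_t|\lesssim1+|t|$ on these orbits.

The support of $\chi\circ\phi_t$ lies in a ball of radius $O(1+|t|)$. Thus the left side of \eqref{inv} grows at most polynomially, and $\la g,\chi\ra=0$. So $g$ is supported in $\Sigma$.

\smallskip\noindent\textbf{Step 3. Critical levels.} Let $\gamma(\tau)$, $\tau\in\RR$, be a nonconstant orbit in $\Sigma$. Near each of its points, the flow time $\tau$ and $\Psi$ are bi-Lipschitz area-preserving coordinates. By \eqref{inv}, $g=e^{-\lambda\tau}G(\Psi)$ there. The distribution $G$ is in $H^{-1}_{\rm loc}(\RR)$ and is supported at one point, so it is a multiple of a Dirac mass. Hence, locally along $\gamma$, $g$ is the measure $Ae^{-\lambda\tau}d\tau$, with $A$ independent of $\tau$.

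Fix a small $\kappa>0$ and put $\rho=\kappa\min(1,|b(\gamma(\tau))|)$. On $B(\gamma(\tau),2\rho)$ we have $|b-b(\gamma(\tau))|\le2L\kappa|b(\gamma(\tau))|$. So $\Sigma\cap B(\gamma(\tau),\rho)$ lies on a single arc of $\gamma$, which is traversed in a time comparable to $\kappa$. The test function $(1-|x-\gamma(\tau)|/\rho)_+$ has $H^1$ norm bounded independently of $\rho$. If $\kappa|\lambda|$ is small, pairing it with $g$ gives $|A|\kappa e^{-\tau\re\lambda}\lesssim1$. Letting $\tau\to-\infty$, we get $A=0$.

Thus $g$ is supported in the finite set $\{b=0\}$. Since $g\in H^{-1}_{\rm loc}(\RR^2)$, it vanishes.
\end{proof}

\subsection{Mode stability and spectral stability}

\begin{proof}[Proof of Theorem \ref{thm1} (i) and (ii)]
For $\re\lambda>0$ put
\[
R_\lambda f=\int_0^\infty e^{-\lambda t}f\circ\phi_{-t}\,dt .
\]
For $\re\lambda<0$ replace $\int_0^\infty$ by $-\int_{-\infty}^0$. The radial component of $b$ is bounded, so $|\phi_t(x)|\le|x|+C|t|$. Hence $R_\lambda$ is a bounded right inverse of $\lambda+b\cdot\na$ on $X_\alpha$, and it preserves $L^2(B)$. By Lemma \ref{sheet} it is the inverse.

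Let $v$ and $h$ be as in (i). Since $v\cdot\na\omega_\Omega\in L^2(B)$, Lemma \ref{sheet} gives $h=-R_\lambda(v\cdot\na\omega_\Omega)\in L^2(B)$. By Liouville's theorem, $v=K*h$.

Testing \eqref{eig} with $1$ gives $\int h=0$. Testing with $x$, and using that $K(-x)=-K(x)$, gives
\[
\lambda\int xh=\int(K*\omega_\Omega-e_1-\Omega x^\perp)h+\int\omega_\Omega\,K*h=-\Omega\int x^\perp h .
\]
Since $\lambda\ne\pm i\Omega$, it follows that $\int xh=0$.

By \eqref{Psi}, and because $b$ is tangent to $\pa B$, equation \eqref{eig} reads $\lambda h=-b\cdot\na\tilde Lh$. The operator $b\cdot\na$ is skew-adjoint on $L^2$ with its maximal domain. Pairing with $\tilde Lh$ therefore gives $\re\lambda\,\calQ[h]=0$. By Lemma \ref{bessel}(a), $\tilde Lh$ is a multiple of $\one_B$. So $\lambda h=0$, which proves (i).

The space $X_\alpha$ embeds in $L^p\cap L^2$ for some $p\in(1,2)$. So $h\mapsto K*h$ is bounded from $X_\alpha$ to $L^{2p/(2-p)}$ and to $H^1(B)$. By Rellich's theorem, $h\mapsto(K*h)\cdot\na\omega_\Omega$ is compact on $X_\alpha$. For $\re\lambda\neq0$, the operator $\calL_\Omega+\lambda$ is thus a compact perturbation of an invertible operator. It is injective by (i), so it is invertible.
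\end{proof}

\subsection{Unstable modes of infinite energy}

\begin{proof}[Proof of Theorem \ref{thm1} (iii)]
The two halves of $\pa B$ are the orbits $\gamma_\pm(\tau)=(\cos\theta,\pm\sin\theta)$ with $\theta=2\arctan e^{2\tau}$. Define
\[
\la g,\chi\ra=\int_\RR e^{-\lambda\tau}\big[\chi(\gamma_+(\tau))-\chi(\gamma_-(\tau))\big]\,d\tau .
\]
We have $|\gamma_+-\gamma_-|\le4e^{-2|\tau|}$ and $H^s\subset C^{s-1}$, so the integral converges in $H^{-s}$. An integration by parts in $\tau$ gives $\lambda g+\dv(bg)=0$.

Write $g=\sum_{n\in\mathbb Z}e^{-\lambda n}g_n$, where the $n$-th term comes from $\tau\in[n,n+1]$, and let $\ell_n=e^{-2|n|}$. The measure $g_n$ has total mass zero and density $O(1/\ell_n)$ with respect to arc length. It is supported in $B(z,C\ell_n)$, where $z$ is one of the points $(\pm1,0)$. By scaling, $K*g_n$ is bounded in $L^2(B(z,2C\ell_n))$ uniformly in $n$. Outside this ball, $|K*g_n|\lesssim\ell_n|x-z|^{-2}$. Since $|\na\omega_\Omega|\lesssim|x-z|\one_B$,
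\[
\|(K*g_n)\cdot\na\omega_\Omega\|_2\lesssim\ell_n(1+|n|)^{1/2}.
\]
Hence $f=(\calL_\Omega+\lambda)g=(K*g)\cdot\na\omega_\Omega$ lies in $L^2(B)$. By (ii), there is $h_1\in X_1$ with $(\calL_\Omega+\lambda)h_1=f$. It satisfies $h_1=R_\lambda(f-(K*h_1)\cdot\na\omega_\Omega)\in L^2(B)$. Then $h=g-h_1$ is the required mode. It is nonzero because $g\notin L^2$.
\end{proof}

\section{Lipschitz orbital stability of the Lamb--Chaplygin dipole}\label{sec3}
From now on $\Psi=\Psi_0$ and $b=b_0$. The function $\Pe=\Psi\one_{B^c}$ is Lipschitz and invariant under $\phi_t$. On bounded sets $|\Psi|\gtrsim|x_2|\,\big||x|-1\big|$, so
\begin{equation}\label{sub}
|\{x\in B_R:|\Psi(x)|\le s\}|\le C_Rs^{1/2}\qquad(s>0).
\end{equation}

\subsection{Coercivity in the interior region}
Fix $W\in C_c^\infty(B)$ with $(W,\pa_1\wl)\ne0$. The impulse may be infinite, so we use two Casimirs as constraints.

\begin{lemma}\label{coer}
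For real odd $f\in L^2(B)$,
\[
\|f\|_2^2\le C\calQ[f]+C'\big[(f,\wl)^2+(f,\wl^3)^2+(f,W)^2\big].
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\wl+x\cdot\na\wl$. Then $\Delta^{-1}\Lambda=x\cdot\na\Psi-\Psi$. By \eqref{Psi} and integration by parts,
\[
\tilde L\Lambda=2\wl,\qquad(\Lambda,\wl)=0,\qquad(\Lambda,\wl^3)=\tfrac12\|\wl\|_4^4 .
\]
Suppose $f\perp\wl$ and $\calQ[f]<0$. By Lemma \ref{bessel}(b), $\calQ\ge0$ on the hyperplane $\{\tilde Lf\}^\perp$. This hyperplane contains $\Lambda$, and $\calQ[\Lambda]=0$. By Cauchy--Schwarz, $\tilde L\Lambda$ is orthogonal to the hyperplane. It is also orthogonal to $f$, so $\tilde L\Lambda=0$, which is false. Hence $\calQ\ge0$ on $\{\wl\}^\perp$.

If $f\perp\wl$ and $\calQ[f]=0$, then $\tilde Lf\in\RR\wl$, so $f\in\operatorname{span}\{\Lambda,\pa_1\wl\}$. Since $(\pa_1\wl,\wl^3)=0$, the further conditions $f\perp\wl^3$ and $f\perp W$ force $f=0$. As $\tilde L$ is the identity plus a compact operator, $\calQ$ is coercive on $\{\wl,\wl^3,W\}^\perp$. The lemma follows by projecting onto this subspace.
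\end{proof}

\subsection{Modulation and set-up of the bootstrap}
We use the following theorem of DiPerna and Lions \cite{DL}; see \cite{LMN} for its application to \eqref{euler}. Let $u$ be divergence free, with $u\in L^q$ for some $q<\infty$ and $\na u\in L^2$, locally uniformly in time. Then $u$ has an almost everywhere defined, invertible, measure-preserving flow with absolutely continuous trajectories. Every weak solution in $L^\infty_{\rm loc}L^2$ of the transport equation is carried by this flow.

Fix $p\in[\frac43,2)$, depending only on $\alpha$, such that $\|h_0\|_{L^p\cap L^2}\lesssim\ep$. By the theorem just quoted, $\omega$ is transported by its flow, is continuous in time in $L^p\cap L^2$, and has constant $L^2$ norm.

We define $\beta(t)$ by the condition
\[
(h(t),W)=0,\qquad h(t)=\omega(t,\cdot+\beta(t)e_1)-\wl .
\]
The map $(t,\beta)\mapsto\int\omega(t,x)W(x-\beta e_1)\,dx$ is $C^1$. So the implicit function theorem gives $\beta\in C^1$ for as long as $\|h\|_2$ is small, with $|\beta(0)|\lesssim\|h_0\|_2$. After a translation we may assume $\beta(0)=0$. This changes $\ep$ by at most a constant factor, because $\wl$ is Lipschitz.

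Let $\delta=C_0\ep$, with $C_0$ large, and assume that
\begin{equation}\label{boot}
\|h(t)\|_2\le\delta\quad\text{on }[0,T_0],\qquad\text{for some }T_0<T .
\end{equation}
We shall improve $\delta$ to $\delta/2$. Below, $\delta$ is small, and implicit constants do not depend on $C_0$, $\delta$, $T_0$ or $T$.

From now on $\omega=\wl+h$ denotes the vorticity in the moving frame. It solves
\[
\pa_t\omega+(b+w)\cdot\na\omega=0,\qquad w=K*h-(\beta'-1)e_1 .
\]
Let $Y(t,a)$ be the flow of $b+w$. For a function $g$ of the label $a$, write $g^t=g\circ Y(t,\cdot)^{-1}$. Then
\[
h=h_c+h_0^t,\qquad h_c=\wl^t-\wl .
\]
The function $h_c$ is bounded, vanishes off a set of area at most $2\pi$, and has $\|h_c\|_2\lesssim\delta$. Hence $\|h\|_{L^p\cap L^2}\lesssim\delta$. Differentiating $(h,W)=0$ gives $(\beta'-1)\int\omega\,\pa_1W=\int(hb+\omega K*h)\cdot\na W$, so
\begin{equation}\label{speed}
|\beta'-1|\lesssim\delta .
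\end{equation}
Expanding the identities $\int(\wl+h_c)^n=\int\wl^n$ for $n=2,4$ gives
\begin{equation}\label{cas}
|(h,\wl)|+|(h,\wl^3)|\lesssim\ep+\delta^2 .
\end{equation}

Next we separate the large values of the vorticity. Put
\[
f=\big(h_0\one_{\{|h_0|>1/\delta\}}\big)^t,\qquad\eta=\delta\log^{1/2}(1/\delta).
\]
Then $\|f\|_2\lesssim\delta$, $\|f\|_1\lesssim\delta^3$ and $|h-f|\le2/\delta$. Let $Ig=|x|^{-1}*|g|$ and $I_\delta g=(|x|^{-1}\one_{B_\delta})*|g|$, and define
\[
P_0=\delta+I(h-f)+(If-I_\delta f),\qquad P_1=I_\delta f .
\]
These satisfy
\begin{equation}\label{P}
|w|+Ih\lesssim P_0+P_1,\qquad\|P_0\|_\infty\lesssim\eta,\qquad\sup_y\|P_0\|_{L^4(B(y,1))}\lesssim\delta .
\end{equation}
The last bound is HLS. For the second, split the kernel at the radii $\delta^2$ and $1$, and use the $L^\infty$, $L^2$ and $L^p$ bounds on the three pieces.

\subsection{Particle trajectories}
Although $w$ may be unbounded, it displaces particles as if it had size $\eta$.

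\begin{lemma}[Shadowing]\label{shadow}
For almost every $a$, and all $s,t\in[0,T_0]$ with $|t-s|\le1$,
\begin{equation}\label{sh}
|Y(t,a)-\phi_{t-s}(Y(s,a))|\lesssim\eta .
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi_t$ is Lipschitz, it suffices to treat integers $s$ and $t\in[s,s+2]\cap[0,T_0]$. We shift time so that $s=0$; all time integrals below are over this interval. Fix $z\in\RR^2$. We show that almost every particle starting in $B(z,\eta)$ stays within $C\eta$ of $\phi_t(z)$. A countable cover by such balls then gives the lemma.

\smallskip\noindent\textbf{Step 1. A moving barrier.} Let $0<\ell<\eta$ and $d(t,x)=|x-\phi_t(z)|-R(t)$. On $\{f\ne0\}$ put
\[
D=|d|+\ell+f^{-2},\qquad\rho=\frac1{D(1+D)},\qquad\text{and let}\quad H(t)=\int|f|\rho\,dx .
\]
The radius $R$ is defined by
\[
R'=LR+C_1(\eta+H),\qquad R(0)=\eta,
\]
where $C_1$ is a large constant. For fixed $\ell$, the quantity $H$ is bounded, continuous in $t$ and Lipschitz in $R$. So this equation has a solution on the whole interval.

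We split the integral $If(x)=\int|f(y)||x-y|^{-1}dy$ into three parts.
\begin{itemize}
\item The points with $|x-y|\ge D(y)/4$ contribute at most $4H+4\|f\|_1$.
\item If $|x-y|\le f(y)^{-2}$, then $|f(y)|\le|x-y|^{-1/2}$ and $|x-y|\le\delta^2$. These points contribute at most $4\pi\delta$.
\item Let $N(x)$ be the contribution of the points with $f(y)^{-2}<|x-y|<D(y)/4$.
\end{itemize}
In the last case $D(y)\le|d(x)|+\ell+2|x-y|$, and therefore
\begin{equation}\label{DD}
4|x-y|\le D(y)\le2(|d(x)|+\ell).
\end{equation}
We have $|w|\le C\eta+If$. So, for $C_1$ large, the derivative of $d$ along trajectories satisfies
\begin{equation}\label{ddot}
\dot d\le L|d|+N-\tfrac12C_1(\eta+H).
\end{equation}

\smallskip\noindent\textbf{Step 2. The radius stays small.} If $f(x)\neq0$, then \eqref{DD} gives $\rho(x)\le2(\rho(x)\rho(y))^{1/2}$. By HLS and H\"older's inequality,
\[
\int|f|\rho N\lesssim\|f\rho^{1/2}\|_{4/3}^2\le H\|f\|_2\lesssim\delta H .
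\]
Consider
\[
M(t)=\int|f|\int_0^{d}\frac{d\tau}{(|\tau|+\ell+f^{-2})(1+|\tau|+\ell+f^{-2})}\,dx .
\]
The inner integral has modulus at most $\log(1+f^2)\le|f|$, so $|M|\lesssim\delta^2$. Since $f$ is constant along trajectories, \eqref{ddot} gives, for $C_1$ large,
\[
M'=\int|f|\rho\,\dot d\le L\|f\|_1+C\delta H-\tfrac12C_1(\eta+H)H\le C\delta^3-H^2 .
\]
Hence $\int H^2dt\lesssim\delta^2$. It follows that $R\lesssim\eta$, uniformly in $\ell$.

\smallskip\noindent\textbf{Step 3. Almost no particle crosses the barrier.} Where $0<d<\ell$, \eqref{ddot} gives $\dot d\le N$. A particle that starts in $B(z,\eta)$ and reaches $d=\ell$ therefore has $\int\one_{\{0<d<\ell\}}N\,dt\ge\ell$. By \eqref{DD},
\[
\int_{\{0<d<\ell\}}N\,dx\le2\pi\ell\int_{\{D\le4\ell\}}|f|\lesssim\ell^2H .
\]
So these particles have total area $O(\ell)$. Letting $\ell\to0$ finishes the proof.
\end{proof}

Summing \eqref{sh} over unit intervals gives
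\begin{equation}\label{drift}
Y(t)-Y(s)=\int_s^tb(Y)\,d\tau+O\big(\eta(1+|t-s|)\big).
\end{equation}
We define the \emph{level} of a label by
\[
\lambda(a)=\max\{|\Pe(Y(t,a))|:\ t\in[0,T_0],\ |Y(t,a)|\le9\},
\]
and set $\lambda(a)=\infty$ if the trajectory avoids $\overline{B_9}$. Put $\sigma=C_2\eta$, where the large constant $C_2$ is fixed in the next lemma.

\begin{lemma}[Each particle passes once]\label{geom}
Let $Y=Y(\cdot,a)$ satisfy \eqref{sh}.

\emph{(a)} If $|Y(s)|\ge3$ and $Y_1(s)\le0$, then for all $t\ge s$,
\[
|Y(t)|>\tfrac32,\qquad Y_1(t)\le Y_1(s)-\tfrac12(t-s)+C\eta .
\]
The same holds with the directions of both time and $x_1$ reversed. In particular $\int\one_{\{|Y|\ge3\}}|Y|^{-3/2}dt\lesssim1$.

\emph{(b)} Suppose $\sigma/2\le\lambda(a)<\infty$. Then $|\Pe(Y(t))|\ge\lambda(a)/2$ whenever $|Y(t)|\le9$. All such times lie in an interval of length $O(\log(20/\lambda(a)))$, and $\int\one_{\{|Y|\le9\}}|b(Y)|\,dt\lesssim1$.

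\emph{(c)} For $R\ge1$ and $s\ge\sigma$, we have $|\{a\in B_R\setminus B:\lambda(a)\le s\}|\lesssim Rs^{1/2}$.
\end{lemma}

\begin{proof}
The flow of $b$ is invariant under $(t,x_1)\mapsto(-t,-x_1)$. So in (a) and (b) it suffices to argue forward in time.

(a) For $r\ge\frac32$ we have $b_1=-1+r^{-2}\cos2\theta\le-\frac59$. By \eqref{drift}, the bound on $Y_1$ holds for as long as $|Y|\ge\frac32$. Suppose that $|Y(t)|=\frac32$ for a first time $t>s$. Then $t-s\le4$ and $Y_1(s)\ge-2$, so $|\Pe(Y(s))|\ge\frac89\sqrt5$. But $|\Pe(Y(t))|\le\frac56$. This is impossible, since by \eqref{sh} the value of $\Pe(Y)$ changes by $O(\eta)$ on $[s,t]$.

(b) For $|x|>1$ write $z=x_1+ix_2$ and $z+1/z=\xi+i\Psi$. Then $b=-\na\xi$ and $|b|^2=|(\xi+i\Psi)^2-4|/|z|^2$. Hence
\begin{equation}\label{jou}
|b|^2\approx|\xi^2-4|+|\Psi|\qquad\text{for }1<|x|\le20 .
\end{equation}
Let $\lambda=\lambda(a)$ be attained at time $s$, and put $y_n=Y(s+n)$ and $\nu_n=|b(y_n)|$. Let $n_*$ be the first $n\ge0$ for which $|y_n|>20$, or $|\Pe(y_n)|<\lambda/2$, or $s+n+1>T_0$.

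For $n<n_*$, \eqref{jou} gives $\nu_n^2\gtrsim\lambda\gtrsim\eta$, so $\nu_n\gg\eta$. In unit time $|b|$ changes along the flow $\phi_t$ by at most a factor $e^L$. For $C_2$ large, the segment from $\phi_1(y_n)$ to $y_{n+1}$ lies outside $B$, and $|b|\lesssim\nu_n$ on it. Therefore
\[
\xi(y_{n+1})\le\xi(y_n)-c\nu_n^2,\qquad|\Psi(y_{n+1})-\Psi(y_n)|\lesssim\eta\nu_n .
\]
If $\nu_n\in(2^{-j-1},2^{-j}]$, then $\xi(y_n)$ is within $C4^{-j}$ of $\pm2$, and it decreases by at least $c4^{-j-1}$ at the next step. By monotonicity, each $j$ occurs for only $O(1)$ values of $n$. Thus
\[
\sum_{n<n_*}\nu_n\lesssim1,\qquad n_*\lesssim\log(20/\lambda),\qquad\max_{n\le n_*}|\Psi(y_n)-\Psi(y_0)|\lesssim\eta .
\]
For $C_2$ large this excludes the second stopping condition. If $|y_{n_*}|>20$, the bounds $|\Psi(y_{n_*})|\le10$ and $\xi(y_{n_*})\le\xi(y_0)\le10$ force the first coordinate of $y_{n_*}$ below $-15$. By (a), the particle then never returns to $\overline{B_9}$. Intermediate times are controlled by \eqref{sh}.

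(c) By \eqref{drift}, such a particle first lies in $\overline{B_9}$ at a time $t_0\lesssim R$. At the integer time $\lfloor t_0\rfloor$ it belongs to $\{x\in B_C\setminus B:|\Psi|\le Cs\}$. The claim follows from \eqref{sub} and the preservation of area.
\end{proof}

By (b), $\lambda(a)<\sigma/2$ for almost every $a\in B$. Define
\[
\varpi=|x|^{-2}\one_{\{|x|\ge3\}}+|b|\one_{\{|x|<3,\ |\Pe|\ge\sigma\}},\qquad
F=P_0+\sigma\one_{\{|x|\le6,\ |\Pe|\le2\sigma\}} .
\]
The next estimate is the source of the linear rate.

\begin{proposition}[Integrated local decay]\label{decay}
We have
\[
\int_0^{T_0}\!\!\int|\omega|\,\varpi F\,dx\,dt\lesssim\delta\ep+\delta^{13/6}.
\]
\end{proposition}

\begin{proof}
The left side equals $\int|\wl+h_0|J\,da$, where
\[
J(a)=\int_0^{T_0}(\varpi F)(t,Y(t,a))\,dt .
\]
By Lemma \ref{geom}(a), (b) and \eqref{P},
\begin{equation}\label{J}
\int_0^{T_0}\varpi(Y)\la Y\ra^{1/2}dt\lesssim1,\qquad J\lesssim\eta .
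\end{equation}

\smallskip\noindent\textbf{Step 1. Labels in the disk.} Let $V=\{a\in B:J(a)>0\}$. A label $a\in V$ has $\lambda(a)<\sigma/2$, so its trajectory reaches $|x|\ge3$. By Lemma \ref{geom}(a), it does so with $Y_1<0$, and it lies outside $B$ at time $T_0$. Hence $\int_V\wl^2\le\|h_c(T_0)\|_2^2\lesssim\delta^2$.

By \eqref{sub} and Chebyshev's inequality, $|V|\lesssim s^{1/2}+\delta^2/s^2$ for all $s>0$. Taking $s=\delta^{4/5}$ gives $|V|\lesssim\delta^{2/5}$. Therefore
\[
\int_B|\wl+h_0|J\lesssim\eta\,\delta\,|V|^{1/2}\lesssim\delta^{13/6}.
\]

\smallskip\noindent\textbf{Step 2. Exterior labels.} We claim that
\begin{equation}\label{J2}
\int_{B_R\setminus B}J^2\,da\lesssim\delta^2R\qquad(R\ge1).
\end{equation}
By Lemma \ref{geom}(c), the labels with $\lambda(a)\le4\sigma$ contribute at most $C\eta^2R\sigma^{1/2}\lesssim\delta^2R$.

Let $E$ be the set of the other labels in $B_R\setminus B$, and put $E_t=Y(t,E)$. By Lemma \ref{geom}(b), $F=P_0$ along their trajectories. We apply Cauchy--Schwarz in $t$ using \eqref{J}, and then in $x$ using \eqref{P}. This gives
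\[
\int_EJ^2\lesssim\int_0^{T_0}\!\!\int_{E_t}P_0^2\la x\ra^{-5/2}dx\,dt\lesssim\delta^2\int_0^{T_0}\Big(\int_{E_t}\la x\ra^{-5/2}dx\Big)^{1/2}dt .
\]
The times $t\le16R$ contribute $O(\delta^2R)$. For $a\in E$, \eqref{drift} and Lemma \ref{geom}(b) give
\[
Y_1(t,a)\le R+1-\tfrac t2+C\log_+(20/\lambda(a)).
\]
So for $t\ge16R$, either $|Y(t,a)|\ge t/8$ or $4\sigma<\lambda(a)\le20e^{-ct}$. By Lemma \ref{geom}(c),
\[
\int_{E_t}\la x\ra^{-5/2}dx\lesssim R^2t^{-5/2}+Re^{-ct/2}.
\]
The square root of the right side has integral $O(R)$ over $t\ge16R$. This proves \eqref{J2}.

\smallskip\noindent\textbf{Step 3. Summation.} It remains to show that $\int_{B^c}|h_0|J\lesssim\delta\ep$. In case (iii) we have $m\le\delta$, so \eqref{J} bounds this integral by $Cm\eta\lesssim\delta\ep$.

Let $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. In case (i), \eqref{J2} bounds the integral by
\[
C\delta\sum_j2^{j/2}\|h_0\|_{L^2(A_j)}\lesssim\delta\|h_0\|_{X_\alpha}.
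\]
In case (ii), the same bound for the annuli with $2^j\le C_3T$ gives $O(\delta\ep)$. If $C_3$ is a large constant, the particles from any other $A_j$ satisfy $|Y|\approx2^j$ on $[0,T_0]$. Then Cauchy--Schwarz and \eqref{P} give $\|J\|_{L^2(A_j)}\lesssim\delta T2^{-j}$. So these annuli contribute $O(\delta\|h_0\|_2)$.
\end{proof}

\subsection{The Lyapunov functional}
Let $\chi\in C_c^\infty(B_6)$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_5$. Put
\[
k=\chi h,\qquad\zeta=\chi\omega=\wl+k,\qquad\psi=\Delta^{-1}k .
\]
Let $g(s)=s\,\vartheta(s/\sigma)$, where $\vartheta\in C_c^\infty(-2,2)$ is fixed and equals $1$ on $[-1,1]$. Set $G(s)=s-g(s)$. We define
\[
\calA(t)=\frac1{2c_L^2}\|h\|_2^2+\frac12\int k\psi+\int g(\Pe)\,\zeta .
\]

\begin{proposition}[Almost conservation]\label{cons}
For $t\in[0,T_0]$, we have $|\calA(t)-\calA(0)|\lesssim\delta\ep+\delta^{13/6}$.
\end{proposition}

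\begin{proof}
\textbf{Step 1. The derivative.} Since $c_L^{-2}\wl+\Psi=\Pe$ and $\|\omega\|_2$ is constant,
\[
\calA=\text{const}+\frac12\int\zeta\Delta^{-1}\zeta+\int\big(x_2-G(\Pe)\big)\zeta .
\]
The function $\zeta$ solves $\pa_t\zeta+\dv((b+w)\zeta)=\omega(b+w)\cdot\na\chi$. It has compact support, $\pa_t\zeta\in L^\infty_tW^{-1,4/3}$ and $\Delta^{-1}\zeta\in L^\infty_tW^{1,4}_{\rm loc}$. By mollification, $\calA$ is absolutely continuous and the chain rule applies.

Put $\Theta=\Delta^{-1}\zeta+x_2=\Psi+\psi$ and $v=K*((1-\chi)\omega)$. Then
\[
b+w=\na^\perp\Theta+v-(\beta'-1)e_1 .
\]
Using $\int\zeta\na\Delta^{-1}\zeta=0$ and $b\cdot\na\Pe=0$, we find
\begin{equation}\label{der}
\calA'=\int\zeta\,v\cdot\na\Theta-\int\zeta\,G'(\Pe)\,w\cdot\na\Pe+\int\big(g(\Pe)+\psi\big)\,\omega\,(b+w)\cdot\na\chi .
\end{equation}

\smallskip\noindent\textbf{Step 2. Bounds at a fixed time.} Let $S=\{|x|\le7\}\cap(\{|x|\ge4\}\cup\{|\Pe|\ge\sigma\})$. We claim that
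\begin{equation}\label{der2}
|\calA'|\lesssim\int|\omega|\varpi F+\int_S|\omega|(P_1+P_1^2).
\end{equation}
For the second term of \eqref{der} this follows from \eqref{P}, because $G'$ is bounded and vanishes on $[-\sigma,\sigma]$. For the third, we also use that $|g(\Pe)|+|\psi|\lesssim F\lesssim1$ on $B_6$.

The field $\wl\na\Psi=-\na(\wl^2)/(2c_L^2)$ is a gradient. So the first term equals $\int v\cdot Z$, where
\[
Z=\zeta\na\Theta-\wl\na\Psi=k\na\Psi+\zeta\na\psi .
\]
The field $Z$ is supported in $B_6$ and $\|Z\|_1\lesssim\delta$. Moreover $\int Z=e_2\int\zeta=0$, since $\zeta$ is odd. Hence the part of $v$ generated by $\{|y|>7\}$ contributes at most $C\delta\int_{|y|>7}|\omega||y|^{-2}$.

Let $v_1$ be the part of $v$ generated by $A=\{5\le|y|\le7\}$. On $B_4$ we have $|v_1|\lesssim\int_A|\omega|$. Everywhere, $|v_1|+|\na\psi|\lesssim Ih$. Using Fubini's theorem for the term $k\na\Psi$, we obtain
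\[
\int|v_1||Z|\lesssim\int_A|\omega|\,Ih+\delta\int_A|\omega|+\int_{4\le|x|\le6}|\omega|(Ih)^2 .
\]
Together with \eqref{P}, this proves \eqref{der2}.

\smallskip\noindent\textbf{Step 3. Integration in time.} The first term in \eqref{der2} is handled by Proposition \ref{decay}. For the second, note that the $\delta$-neighborhood of $S$ lies in
\[
S'=\{|x|\le9\}\cap\big(\{|x|\ge3\}\cup\{|\Pe|\ge\sigma/2\}\big).
\]
Put $f_1=f\one_{S'}$. On $S$ we have $P_1=I_\delta f_1$ and $|\omega|\le|f_1|+2/\delta$. By HLS and Young's inequality,
\[
\|I_\delta f_1\|_4\lesssim\|f_1\|_{4/3},\qquad\|I_\delta f_1\|_1\lesssim\delta\|f_1\|_1,\qquad\|I_\delta f_1\|_2^2\lesssim\delta\|f_1\|_{4/3}^2 .
\]
Since $\|f_1\|_{4/3}^2\le\|f_1\|_1\|f_1\|_2$, it follows that $\int_S|\omega|(P_1+P_1^2)\lesssim\|f_1\|_1$. By Lemma \ref{geom}(a), (b), almost every particle spends a time $O(\log(1/\delta))$ in $S'$. Hence $\int_0^{T_0}\|f_1\|_1dt\lesssim\delta^3\log(1/\delta)\lesssim\delta^{13/6}$.
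\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{sub} and Cauchy--Schwarz,
\[
\Big|\int g(\Pe)\zeta\Big|\lesssim\sigma^{5/4}\delta\lesssim\delta^{13/6}.
\]
Labels in $B$ have level less than $\sigma/2$. So in $B_6\setminus B$ the function $h_c$ vanishes where $|\Psi|\ge\sigma/2$, and therefore $\|k\|_{L^1(B^c)}\lesssim\ep+\delta\sigma^{1/4}$. Both $\Delta^{-1}k$ and $\Delta^{-1}(h\one_B)$ are $O(\delta)$ on $B_6$. It follows that
\[
2c_L^2\calA=\calQ[h\one_B]+\|h\|_{L^2(B^c)}^2+O(\delta\ep+\delta^{13/6}).
\]
In particular $\calA(0)\lesssim\delta\ep+\delta^{13/6}$. Proposition \ref{cons}, Lemma \ref{coer}, \eqref{cas} and the condition $(h,W)=0$ now give
\[
\|h(t)\|_2^2\le C(\delta\ep+\delta^{13/6})=C\big(C_0^{-1}+\delta^{1/6}\big)\delta^2\qquad\text{on }[0,T_0].
\]
We choose $C_0$ large and then $\ep_0$ small, so that the right side is at most $\delta^2/4$ and $\|h_0\|_2\le\delta/2$. By continuity, $\beta$ is defined and \eqref{boot} holds on all of $[0,T)$. Together with \eqref{speed}, this is \eqref{main}.
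\end{proof}

\end{document}
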